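\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Approximation Numbers of Differences]{Which Sequences Are the Approximation Numbers of a Difference of Non-compact Composition Operators?}
\author{Claude}
\date{Autonomous unpublished manuscript}

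\begin{abstract}
We determine, up to constants and a bounded dilation of the index, all the sequences that arise as approximation numbers of a compact difference of two distinct non-compact composition operators on $H^2(\DD)$. A non-increasing null sequence $(\veps_n)$ arises if and only if $n^{-1}\log(1/\veps_n)$ is almost decreasing and $\sum n^{-2}\log n\,\log(1/\veps_n)<\infty$. For instance, the rate $\exp(-n/\log^\gamma n)$ is possible exactly when $\gamma>2$. No regularity or valence assumption is made on the symbols. We also find the fastest decay that a bounded weight can impose on a non-compact composition operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every holomorphic self-map $\varphi$ of the unit disc $\DD$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2=H^2(\DD)$. Two such operators may fail to be compact and yet have a compact difference. Shapiro and Sundberg \cite{SS} asked when this happens. An answer was given by Choe, Choi, Koo and Yang \cite{CCKY}, and further criteria can be found in \cite{CCKP,LS}.

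Bayart, Gilmore and \c{S}ahin \cite{BGS} then asked how compact the difference is, as measured by the approximation numbers
$$a_n(T)=\inf\{\|T-R\|:\ \operatorname{rank}R<n\}.$$
They proved general upper and lower bounds. For a family of smooth non-compact pairs, they deduced that $a_n(C_\varphi-C_\psi)$ is a negative power of $n$ up to logarithms. For a pair of compact operators whose symbols have a corner, they obtained the much faster rate $\exp(-cn/\log n)$. These examples leave open how much cancellation there can be between two non-compact composition operators, and which rates can occur at all. In this article we answer both questions.

\begin{defn}
Two non-increasing sequences $(a_n)$ and $(b_n)$ of positive numbers are \emph{equivalent} if there is an integer $K\geq1$ such that $a_{Kn}\leq Kb_n$ and $b_{Kn}\leq Ka_n$ for all $n\geq 1$.
\end{defn}

By Calkin's correspondence \cite{Cal}, two compact operators of infinite rank have equivalent approximation numbers precisely when they generate the same two-sided ideal. Here is our main result.

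\begin{thm}\label{thm:main}
Let $(\veps_n)$ be a non-increasing sequence in $(0,1)$ which tends to $0$. The following assertions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are distinct holomorphic self-maps $\varphi,\psi$ of $\DD$ such that $C_\varphi$ and $C_\psi$ are not compact and $(a_n(C_\varphi-C_\psi))$ is equivalent to $(\veps_n)$.
\item There is $C>0$ such that
\begin{equation}\label{eq:R}
\frac{\log(1/\veps_m)}{m}\leq C\,\frac{\log(1/\veps_n)}{n}\qquad\text{for all } m\geq n\geq 1,
\end{equation}
and moreover
\begin{equation}\label{eq:S}
\sum_{n\geq1}\frac{\log n}{n^2}\,\log\frac1{\veps_n}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

The two conditions have different origins, and each is necessary in greater generality. The first is a regularity property of all compact differences.

\begin{thm}\label{thm:regular}
Let $\varphi\neq\psi$ be holomorphic self-maps of $\DD$, not both constant, such that $T=C_\varphi-C_\psi$ is compact. There are $C$ and $n_0$ such that
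$$a_m(T)\geq a_n(T)^{Cm/n}\qquad\text{for all } m\geq n\geq n_0 .$$
\end{thm}

The second is a uniqueness theorem of quasi-analytic type. A non-compact composition operator cannot be cancelled beyond a certain precision, even with the help of weights and of several other symbols. We write $M_u$ for multiplication by $u$.

\begin{thm}\label{thm:threshold}
Let $\varphi_1,\dots,\varphi_q$ be distinct holomorphic self-maps of $\DD$, let $u_1,\dots,u_q\in H^\infty$ and set $S=\sum_jM_{u_j}C_{\varphi_j}$. If $u_1\neq0$ and $C_{\varphi_1}$ is not compact, then
$$\sum_{n\geq1}\frac{\log n}{n}\ \sup_{m\geq n}\frac{\log^+(1/a_m(S))}{m}<\infty .$$
\end{thm}

\begin{example}
If $\varphi\neq\psi$ and $C_\varphi$ is not compact, then the estimate
$$a_n(C_\varphi-C_\psi)\lesssim\exp(-cn/\log^2n)$$
fails for every $c>0$. On the other hand, for every $\gamma>2$ there is such a pair with $a_n(C_\varphi-C_\psi)\lesssim\exp(-n/\log^\gamma n)$.
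\end{example}

Let us compare these statements with earlier work. Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LQR12,LQR14} showed that $a_n(C_\varphi)$ can tend to $0$ arbitrarily slowly, and that $a_n(C_\varphi)^{1/n}\to1$ when $\|\varphi\|_\infty=1$. Queff\'elec and Seip \cite{QS} obtained precise rates for large classes of symbols. Lechner, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LeLQR} asked how much a weight can accelerate the decay, and proved that it stays subexponential when $\|\varphi\|_\infty=1$; see also \cite{LLQR}. That was the only general obstruction known to us, and Corollary \ref{cor:fast} replaces it by a sharp one for non-compact operators. Schatten class differences on Bergman spaces are characterised in \cite{AY}.

The use of Blaschke products for upper bounds and of interpolating sequences for lower bounds comes from \cite{LQR12,QS,BGS}. The passage to derivatives, which turns $C_\varphi-C_\psi$ into a weighted difference on a Bergman space, comes from \cite{CCKY}. Our measures $\nu^\eta$ are truncated versions of the joint pull-back measures and counting functions of \cite{CCKY,LS}.

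\subsection*{Organisation of the article}
Section 2 collects the tools. Section 3 contains a general lower bound and the proof of Theorem \ref{thm:threshold}. In Section 4 we prove a matching upper bound. Together the two bounds determine $\log(1/a_n(C_\varphi-C_\psi))$ up to a constant factor for every compact difference, and they lead to Theorem \ref{thm:regular}. In Section 5 we construct differences with prescribed approximation numbers and prove Theorem \ref{thm:main}. Section 6 deals with the fastest possible decay and with weighted composition operators.

\section{Preliminaries}

We write $A\lesssim B$ if $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on the symbols and weights, except in Sections \ref{sec:interp} and \ref{sec:genlower}, where they are absolute. We use freely that $a_{k+l-1}(A+B)\leq a_k(A)+a_l(B)$, that $a_{n+1}(A)\leq\|A|_V\|$ if $V$ has codimension at most $n$, and that $a_n(A)\geq c$ if $\|Af\|\geq c\|f\|$ on a subspace of dimension $n$.

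\subsection{Pseudohyperbolic distance}
Let $\rho(x,w)=|x-w|/|1-\bar wx|$, let $\Delta(w,r)=\{x:\rho(x,w)<r\}$ and put $d(w)=1-|w|$. The function $\rho$ is a metric which is not increased by holomorphic self-maps of $\DD$. The disc $\Delta(w,r)$ contains the Euclidean disc of centre $w$ and radius $r\,d(w)$. For $x\in\Delta(w,3/4)$ we have $d(x)\asymp d(w)\asymp|1-\bar wx|$.

For $g$ holomorphic in $\DD$ we set $g^\#(x)=\sup_{\Delta(x,1/4)}|g|$. By the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
|g(y)-g(x)|\leq8\rho(x,y)\,g^\#(x)\qquad\text{if }\rho(x,y)<1/4 .
\end{equation}

\subsection{The Littlewood--Paley measure}
Let $\sigma$ and $A$ be the normalised Lebesgue measures on $\TT$ and $\DD$, and let $d\Lambda=2\log(1/|z|)\,dA$. For $H\in C^2(\DD)$ and $r<1$, Green's formula reads
\begin{equation}\label{eq:green}
\int_\TT H(r\zeta)\,d\sigma(\zeta)-H(0)=\frac12\int_{|z|<r}\nabla^2H(z)\log\frac r{|z|}\,dA(z).
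\end{equation}
We need two cases of the Hardy--Stein identity:
\begin{equation}\label{eq:LP}
\|f\|_{H^2}^2=|f(0)|^2+\int|f'|^2d\Lambda,\qquad
\|v\|_{H^1}=|v(0)|+\frac14\int\frac{|v'|^2}{|v|}\,d\Lambda .
\end{equation}
Let $\cA$ be the Hilbert space of holomorphic functions in $L^2(\Lambda)$. Differentiation maps $zH^2$ isometrically onto $\cA$. For a positive measure $\nu$, we denote by $J_\nu$ the embedding of $\cA$ into $L^2(\nu)$. The mean value inequality gives
\begin{equation}\label{eq:mean}
d(x)^3g^\#(x)^2\lesssim\int_{\Delta(x,1/2)}|g|^2d\Lambda .
\end{equation}
By Fubini's theorem, if $\mu(\Delta(w,1/2))\leq\gamma\,d(w)^3$ for all $w$, then
\begin{equation}\label{eq:carleson}
\int(g^\#)^2d\mu\lesssim\gamma\|g\|_\cA^2 .
\end{equation}

The image of $|\varphi'|^2\Lambda$ under $\varphi$ is $\nu_\varphi=2N_\varphi\,dA$, where $N_\varphi(w)=\sum_{\varphi(z)=w}\log(1/|z|)$ is the Nevanlinna counting function. Littlewood's inequality $N_\varphi(w)\leq\log(1/\rho(w,\varphi(0)))$ implies
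\begin{equation}\label{eq:littlewood}
\nu_\varphi(\Delta(w,3/4))\lesssim d(w)^3 .
\end{equation}

Given two self-maps, we set
$$T=C_\varphi-C_\psi,\qquad \varrho(z)=\rho(\varphi(z),\psi(z)),\qquad Wg=\varphi'\,g\circ\varphi-\psi'\,g\circ\psi .$$
Since $(Tf)'=Wf'$, the operator $W$ on $\cA$ satisfies $a_n(W)\leq a_n(T)$. For $\eta>0$, let $\nu_\varphi^\eta$ be the image of $\one_{\{\varrho\geq\eta\}}|\varphi'|^2\Lambda$ under $\varphi$. We define $\nu_\psi^\eta$ in the same way and put $\nu^\eta=\nu^\eta_\varphi+\nu^\eta_\psi$.

\subsection{Interpolating sequences}\label{sec:interp}
For a finite set $Z\subset\DD$, let $B_Z$ be the Blaschke product with simple zeros at the points of $Z$.

\begin{defn}
Let $s\geq1$. A finite set $Z\subset\DD$ is \emph{$s$-separated} if
$$\prod_{w'\in Z\setminus\{w\}}\rho(w,w')\geq e^{-s}\qquad\text{for every } w\in Z .$$
\end{defn}

For such a set $Z=\{w_j\}$, the Carleson norm of $\sum(1-|w_j|^2)\delta_{w_j}$ is at most $Cs$. Moreover, there are $\beta_j\in H^\infty$ with $\beta_j(w_k)=\delta_{jk}$ and $\sum|\beta_j|\leq e^{Cs}$. These are the theorems of Carleson and P.~Beurling; see \cite[Chapter VII, Theorem 1.1 with its proof, and Theorem 2.1]{Gar}.

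\begin{lem}\label{lem:interp}
Let $Z=\{w_1,\dots,w_n\}$ be $s$-separated and let $y\in\DD$.
\begin{enumerate}[label=(\roman*)]
\item At most $Cs$ points of $Z$ lie in $\Delta(y,1/2)$.
\item If $w_k$ is a point of $Z$ nearest to $y$, then $\prod_{j\neq k}\rho(y,w_j)\geq e^{-Cs}$.
\item There is a linear map $c\mapsto g$ from $\CC^n$ to $\cA$ such that $d(w_j)^{3/2}g(w_j)=c_j$ for all $j$ and $\|g\|_\cA\leq e^{Cs}\|c\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Testing the Carleson embedding on the normalised kernel at $y$ gives
$$\sum_j(1-\rho(y,w_j)^2)\leq Cs .$$
This proves (i). It also bounds from below the product of those factors in (ii) which are at least $1/2$. There are at most $Cs$ other factors, and each satisfies $\rho(y,w_j)\geq\rho(w_k,w_j)/2$. This proves (ii).

The functions $\kappa_j(z)=d(w_j)^{-3/2}(1-|w_j|^2)^3(1-\overline{w_j}z)^{-3}$ are uniformly bounded in $\cA$. Take $g=\sum c_j\beta_j\kappa_j$. Then $|g|^2\leq e^{2Cs}\sum|c_j|^2|\kappa_j|^2$, and (iii) follows.
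\end{proof}

The next lemma is a form of the classical argument with Fekete points.

\begin{lem}\label{lem:fekete}
If every $s$-separated subset of $E\subset\DD$ has at most $n$ points, then there is a Blaschke product $B$ of degree at most $n$ with $|B|\leq e^{1-s}$ on $E$.
\end{lem}

\begin{proof}
For a finite set $Z\subset E$, let $\Pi(Z)=e^{s\operatorname{card}Z}\prod\rho(w,w')$, the product being over unordered pairs of distinct points of $Z$. Deleting a point at which the separation condition fails increases $\Pi$. Hence $\sup\Pi$ may be computed over $s$-separated sets, and it is finite. Choose an $s$-separated $Z$ with $\Pi(Z)\geq e^{-1}\sup\Pi$. For $w\in E\setminus Z$ we have $\Pi(Z\cup\{w\})=e^s|B_Z(w)|\,\Pi(Z)$, so $B=B_Z$ has the required property.
\end{proof}

\section{Lower Bounds for the Approximation Numbers}

\subsection{A general result}\label{sec:genlower}
We begin with embeddings.

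\begin{lem}\label{lem:embed}
There is an absolute constant $K_1$ with the following property. Let $\{w_1,\dots,w_n\}$ be $s$-separated, let $r\leq e^{-K_1s}$, and suppose that $J_\nu$ is bounded and that $\nu(\Delta(w_j,r))\geq\gamma\,d(w_j)^3$ for all $j$. Then $a_n(J_\nu)\geq\sqrt\gamma\,e^{-K_1s}$.
\end{lem}

\begin{proof}
The discs $\Delta(w_j,r)$ are disjoint. Let $g$ be associated with $c\in\CC^n$ by Lemma \ref{lem:interp}(iii). By \eqref{eq:schwarz}, we have $|g|^2\geq\frac12|g(w_j)|^2-64r^2g^\#(w_j)^2$ on $\Delta(w_j,r)$. Using \eqref{eq:mean} and Lemma \ref{lem:interp}(i), we get
$$\int|g|^2d\nu\geq\gamma\Big(\tfrac12\|c\|_2^2-Cr^2s\|g\|_\cA^2\Big)\geq\gamma\Big(\tfrac12e^{-2Cs}-Cr^2s\Big)\|g\|_\cA^2 .$$
These functions $g$ form a space of dimension $n$, and it remains to take $K_1$ large.
\end{proof}

To pass to differences, we eliminate one of the symbols by means of a random multiplier.

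\begin{prop}\label{prop:lower}
There is an absolute constant $K_2$ with the following property. Let $\{w_1,\dots,w_n\}$ be $s$-separated, let $r\leq e^{-K_2s}$ and $\eta\geq e^{-s}$, and suppose that $\nu^\eta(\Delta(w_j,r))\geq\gamma\,d(w_j)^3$ for all $j$. Then
$$a_{\lceil n/32\rceil}(C_\varphi-C_\psi)\geq\sqrt\gamma\,e^{-K_2s}.$$
\end{prop}

\begin{proof}
By symmetry, we may assume that $\nu_\varphi^\eta(\Delta(w_j,r))\geq\frac\gamma2d(w_j)^3$ for all $w_j$ in a subset $Z$ with $n'\geq n/2$ points. For $Y\subset Z$ and $g\in\cA$,
$$W(B_Yg)-(B_Y\circ\psi)\,Wg=(B_Y\circ\varphi-B_Y\circ\psi)\,\varphi'\,g\circ\varphi .$$
Let $\nu_Y$ be the image under $\varphi$ of $|B_Y\circ\varphi-B_Y\circ\psi|^2|\varphi'|^2\Lambda$. The identity shows that
\begin{equation}\label{eq:elim}
a_{2k-1}(J_{\nu_Y})\leq2a_k(T),\qquad k\geq1 .
\end{equation}

Choose $Y$ uniformly at random. Fix $w_j\in Z$ and a point $z$ of
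$$\Omega_j=\{z:\ \varphi(z)\in\Delta(w_j,r),\ \varrho(z)\geq\eta\},$$
and let $w_k$ be a point of $Z$ nearest to $\psi(z)$. If $k\neq j$, consider the event that $w_j\in Y$ and $w_k\notin Y$. If $k=j$, consider the event that $w_j\in Y$, and note that $\rho(\psi(z),w_j)\geq e^{-s}/2$. In both cases the event has probability at least $1/4$. On it, $|B_Y(\varphi(z))|\leq r$, while $|B_Y(\psi(z))|\geq2e^{-C_1s}$ by Lemma \ref{lem:interp}(ii), for some absolute constant $C_1$. If $K_2\geq C_1$, then on this event
\begin{equation}\label{eq:gap}
|B_Y(\varphi(z))-B_Y(\psi(z))|\geq e^{-C_1s}.
\end{equation}

Let $p_j(Y)\in[0,1]$ be the proportion of $\Omega_j$, for the measure $|\varphi'|^2\Lambda$, on which \eqref{eq:gap} holds. Its expectation is at least $1/4$, so $\sum_jp_j(Y)\geq n'/4$ for some $Y$. For this $Y$, at least $n'/8\geq n/16$ indices satisfy $p_j(Y)\geq1/8$, and hence
$$\nu_Y(\Delta(w_j,r))\geq\frac\gamma{16}e^{-2C_1s}d(w_j)^3 .$$
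We conclude by Lemma \ref{lem:embed} and \eqref{eq:elim} with $k=\lceil n/32\rceil$.
\end{proof}

\subsection{Application to non-compact composition operators}
We now prove Theorem \ref{thm:threshold}. We write $\varphi=\varphi_1$ and $N=N_\varphi$.

\smallskip\noindent\emph{Step 1: reduction to an embedding.}
Expand $\prod_{j\geq2}(x-\varphi_j(z))=\sum_{l=0}^{q-1}b_l(z)x^l$, with $b_l\in H^\infty$. Then
\begin{equation}\label{eq:vandermonde}
\sum_{l=0}^{q-1}M_{b_l}SM_z^l=M_uC_\varphi,\qquad u=u_1\prod_{j\geq2}(\varphi-\varphi_j)\neq0 .
\end{equation}
Thus $a_{qn}(M_uC_\varphi)\lesssim a_n(S)$. Dividing $u$ by its inner factor does not change the left-hand side. After a further division by a constant, we may assume that $0<|u|<1$ in $\DD$. If $F=u\,f\circ\varphi$, then
$$u^2\varphi'\,f'\circ\varphi=2uF'-(uF)',$$
and the right-hand side has norm at most $3\|F\|_{H^2}$ in $\cA$. Let $\nu$ be the image of $|u|^4|\varphi'|^2\Lambda$ under $\varphi$. We have shown that
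\begin{equation}\label{eq:reduction}
a_{qn}(J_\nu)\lesssim a_n(S).
\end{equation}

\smallskip\noindent\emph{Step 2: the weight is rarely small.}
The function $U=-\log|u|$ is positive and harmonic. The positive function $\Psi=U^{1/2}(3-|\varphi|^2)$ satisfies
$$\nabla^2\Psi\leq-\tfrac12U^{-3/2}|\nabla U|^2+2U^{-1/2}|\nabla U||\varphi'|-4U^{1/2}|\varphi'|^2\leq-2U^{1/2}|\varphi'|^2 .$$
By \eqref{eq:green}, $\int U^{1/2}|\varphi'|^2d\Lambda<\infty$. Let $N_t(w)$ be the part of the sum defining $N(w)$ that comes from preimages with $U(z)\leq t$. Then
\begin{equation}\label{eq:Nt}
\nu\geq2e^{-4t}N_t\,dA,\qquad\int(N-N_t)\,dA\lesssim t^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the counting function is often large.}
This step is a variant of the classical fact that a minimally thin set has finite logarithmic area (cf.\ \cite{Dah}); we give a direct proof.

By Shapiro's theorem \cite{Sha}, the non-compactness of $C_\varphi$ means that $N(w)/d(w)$ does not tend to $0$ as $|w|\to1$. It therefore has a positive upper limit at some point of $\TT$. We identify the target disc with the upper half-plane by the M\"obius map that sends this point to $0$ and $\varphi(0)$ to $i$. We write $y$ and $y'$ for the imaginary parts of $w$ and $w'$. Near $0$ the identification is bi-Lipschitz and $d(w)\asymp y$. There are thus $\kappa>0$ and a sequence of points $w\to0$ along which $N(w)\geq4\kappa y$.

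The Green function of the half-plane is
$$G(w,w')=\log\frac1{\rho(w,w')}=\frac12\log\Big(1+\frac{4yy'}{|w-w'|^2}\Big).$$
Let $\mu$ be the image, under the boundary values of $\varphi$, of the restriction of $\sigma$ to $\{|\varphi|<1\}$. Jensen's formula gives
\begin{equation}\label{eq:jensen}
N(w)\leq G(w,i)-\int G(w,w')\,d\mu(w').
\end{equation}
Equality holds when the inner factor of $\varphi-w$ is a Blaschke product. By Rudin's theorem \cite{Rud}, this is the case outside a set of capacity zero, hence almost everywhere.

As $w\to0$, we have $G(w,w')/y\to2y'/|w'|^2$. So \eqref{eq:jensen} and Fatou's lemma yield
$$L:=\int\frac{2y'}{|w'|^2}\,d\mu(w')\leq2-4\kappa .$$
If $|w'|\notin[|w|/2,2|w|]$, then $G(w,w')/y\leq8y'/|w'|^2$. By dominated convergence, the integral of $G(w,w')/y$ over these $w'$ tends to $L$ as $w\to0$. Therefore, for almost every $w$ close to $0$,
\begin{equation}\label{eq:Nlower}
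N(w)\geq y\,(3\kappa-R(w)),\qquad R(w)=\frac1y\int_{|w|/2\leq|w'|\leq2|w|}G(w,w')\,d\mu(w').
\end{equation}

We use the coordinates $w=e^{-\xi+i\theta}$, and $|\cdot|$ will also denote the measure $d\xi\,d\theta$ of a set. Integrating the Green function of a strip along a horizontal line gives
\begin{equation}\label{eq:strip}
\int_{\mathbb R}G(w,w')\,d\xi=2\min(\theta,\theta')\big(\pi-\max(\theta,\theta')\big)\leq2\pi\min(\sin\theta,\sin\theta').
\end{equation}
For $k\geq1$ put $X=2^k$ and
$$\tau_k=2^{-k}+\int_{e^{-2X}/2\leq|w'|\leq2e^{-X}}\frac{y'}{|w'|^2}\,d\mu(w'),\qquad\theta_k=\frac{32\pi}\kappa\,2^{-k}\tau_k .$$
Since $L<\infty$, we have $\sum\tau_k<\infty$. From now on $k$ is large. Consider the rectangle
$$\mathcal R=\{X\leq\xi\leq2X,\ \theta_k\leq\theta\leq2\theta_k\}.$$
We have $\theta_k\geq X^{-2}$ and $|\mathcal R|=X\theta_k\geq1/X$. On $\mathcal R$,
$$2\kappa y\geq e^{-3X},\qquad d(w)\geq e^{-3X},\qquad dA\geq e^{-5X}d\xi\,d\theta .$$
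For $\theta_k\leq\theta\leq2\theta_k$, inequality \eqref{eq:strip} gives
$$\int_X^{2X}R\,d\xi\leq\frac{4\pi\tau_k}{\sin\theta}\leq\frac{\kappa X}4 .$$
So $R\leq\kappa$ on at least three quarters of $\mathcal R$. By \eqref{eq:Nlower}, $N\geq e^{-3X}$ on at least three quarters of $\mathcal R$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $t\geq e^{17X}$. By \eqref{eq:Nt}, the part of $\mathcal R$ where $N-N_t>\frac12e^{-3X}$ has measure at most $Ce^{8X}t^{-1/2}\leq|\mathcal R|/4$. Hence there is a set $\mathcal F\subset\mathcal R$ with $|\mathcal F|\geq|\mathcal R|/2$ on which $\nu\geq e^{-5t}d\xi\,d\theta$.

Put $r=e^{-K_1t}$ and cover $\DD$ by at most $Cr^{-2}e^{6X}$ squares of side $re^{-3X}/2$. Let $E$ be the set of points of $\mathcal F$ that lie in a square of $\nu$-measure at least $r^2e^{-6t}$. Then $\nu(\mathcal F\setminus E)\leq Ce^{6X-6t}$, so $|\mathcal F\setminus E|\leq Ce^{6X-t}$ and $|E|\geq|\mathcal R|/4$. Moreover, $\nu(\Delta(w,r))\geq r^2e^{-6t}$ for all $w\in E$.

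Suppose that $B$ is a Blaschke product of degree $n$ with $|B|\leq e^{1-t}$ on $E$. Integrating $\log(1/|B|)$ over $\mathcal R$ and using \eqref{eq:strip}, we find
$$(t-1)X\theta_k/4\leq4\pi n\theta_k^2 ,$$
so that $n\geq ct4^k/\tau_k$. By Lemma \ref{lem:fekete}, $E$ contains a $t$-separated set of $n$ points for each $n\leq ct4^k/\tau_k$. Lemma \ref{lem:embed} and \eqref{eq:reduction} now give $c',C>0$, independent of $k$ and $t$, such that
$$a_m(S)\geq e^{-Ct}\qquad\text{if }t\geq e^{17X}\text{ and }m\leq c't4^k/\tau_k .$$
If $m\geq e^{18X}$, the choice $t=m\tau_k/(c'4^k)$ is admissible. Thus
$$\sup_{m\geq\exp(18\cdot2^k)}\frac{\log^+(1/a_m(S))}m\lesssim\frac{\tau_k}{4^k}.$$
The sum of $(\log n)/n$ over $\exp(18\cdot2^k)\leq n<\exp(18\cdot2^{k+1})$ is $O(4^k)$. Since $\sum\tau_k<\infty$, Theorem \ref{thm:threshold} is proved. \hfill$\square$

\section{Upper Bounds for the Approximation Numbers}

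Throughout this section, for $0<\eta\leq1/8$ we set $r=\eta/10$ and
$$E_\eta=\{w\in\DD:\ \nu^\eta(\Delta(w,r))\geq\eta^3d(w)^3\}.$$

\subsection{A general upper bound}

\begin{prop}\label{prop:upper}
If $B$ is a Blaschke product of degree at most $n$ with $|B|\leq3\eta$ on $E_\eta$, then
$$a_{2n+2}(C_\varphi-C_\psi)\lesssim\eta^{1/2}.$$
\end{prop}

\begin{proof}
The functions $f=B^2F$ with $F\in H^2$ and $Tf(0)=0$ form a subspace of codimension at most $2n+1$. Let $f$ be a unit vector in it and put $g=f'$. Then $\|g\|_\cA\leq1$, and $g=Bg_1$, where $g_1=2(BF)'-BF'$ satisfies $\|g_1\|_\cA\leq3$. We have $\|Tf\|^2=\int|Wg|^2d\Lambda$, and we split this integral according to the size of $\varrho$.

The integral over $\{\varrho\geq\eta\}$ is at most $2\int|g|^2d\nu^\eta$. Let $E'$ be the union of the discs $\Delta(w,r)$, $w\in E_\eta$. On $E'$ we have $|B|\leq4\eta$. So, by \eqref{eq:carleson} and \eqref{eq:littlewood},
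$$\int_{E'}|g|^2d\nu^\eta\lesssim\eta^2\int|g_1|^2d\nu^\eta\lesssim\eta^2 .$$
If $x\notin E'$, then $\Delta(x,r)$ does not meet $E_\eta$. The mean value inequality on this disc and Fubini's theorem give
$$\int_{\DD\setminus E'}|g|^2d\nu^\eta\lesssim\int_{\DD\setminus E_\eta}|g(w)|^2\,\frac{\nu^\eta(\Delta(w,r))}{r^2d(w)^2}\,dA(w)\lesssim\eta .$$

On $\{\varrho<\eta\}$ we put $\chi=\varphi-\psi$ and write
$$Wg=\chi'\,g\circ\varphi+\psi'\,(g\circ\varphi-g\circ\psi).$$
By \eqref{eq:schwarz}, \eqref{eq:carleson} and \eqref{eq:littlewood}, the second term contributes $O(\eta^2)$. By \eqref{eq:carleson}, the first term contributes $O(\eta)$ provided that, for all $a\in\DD$,
\begin{equation}\label{eq:claim}
\int_\Omega|\chi'|^2d\Lambda\lesssim\eta\,d(a)^3,\qquad\Omega=\{z:\ \varphi(z)\in\Delta(a,1/2),\ \varrho(z)<\eta\}.
\end{equation}
To prove this, let
$$k(x)=\frac{d(a)}{1-\bar ax},\qquad v=\frac{\chi\,(k\circ\varphi)^3\,(k\circ\psi)}{d(a)} .$$
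With $b(x)=(a-x)/(1-\bar ax)$, we have $|v|\leq|b\circ\varphi-b\circ\psi|\,|k\circ\varphi|^2\leq2|k\circ\varphi|^2$. Hence $\|v\|_{H^1}\leq2\|C_\varphi\|^2d(a)$. On $\Omega$, both $\varphi$ and $\psi$ take values in $\Delta(a,3/4)$. There $|k\circ\varphi|\asymp|k\circ\psi|\asymp1$ and $|v|\lesssim\eta$. Since $|k'/k|\leq1/d(a)$, differentiating $v$ gives
$$|\chi'|\lesssim d(a)|v'|+\eta\,(|\varphi'|+|\psi'|)\qquad\text{on }\Omega .$$
The second identity in \eqref{eq:LP} shows that $\int_\Omega|v'|^2d\Lambda\lesssim\eta\,d(a)$. Together with \eqref{eq:littlewood}, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Application to the regularity of the decay}
The key to Theorem \ref{thm:regular} is that the mass of $\nu^\eta$ cannot be isolated. To reach a position where $\varphi$ is close to $w$ and $\psi$ is not, one of the two symbols has to cross each small circle around $w$ while staying away from the other. The next lemma makes this quantitative.

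\begin{lem}\label{lem:spread}
Let $w\in E_\eta$ be such that $\varphi(0),\psi(0)\notin\Delta(w,2r)$. Let $h>0$ and $R\geq r$ satisfy $R+3h\leq2r$, and let $\Gamma=\{x:\ R\leq\rho(x,w)\leq R+3h\}$. Then
$$\nu^h(\Gamma)\gtrsim h^4\eta^6d(w)^3 .$$
\end{lem}

\begin{proof}
Write $d=d(w)$. By symmetry, we may assume that $\nu_\varphi^\eta(\Delta(w,r))\geq\frac12\eta^3d^3$. Let $b$ be an automorphism of $\DD$ with $b(w)=0$, so that $|b'|\asymp1/d$ on $\Delta(w,1/2)$. Put $x=b\circ\varphi$, $y=b\circ\psi$ and
$$M=\int_{\{\varrho\geq h\}}\big(\one_\Gamma(\varphi)|x'|^2+\one_\Gamma(\psi)|y'|^2\big)\,d\Lambda\asymp d^{-2}\nu^h(\Gamma).$$
By \eqref{eq:littlewood}, $M\lesssim d$ and $\int_{\{|x|<1/2\}}|x'|^2d\Lambda\lesssim d$.

Choose smooth functions $\Theta_1,\Theta_2\colon\CC\to[0,1]$, whose derivatives of order $l\leq2$ are $O(h^{-l})$, such that
\begin{align*}
\Theta_1(\zeta)&=1-|\zeta|^2\ \text{ for }|\zeta|\leq R, & \Theta_1(\zeta)&=0\ \text{ for }|\zeta|\geq R+h,\\
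\Theta_2(\zeta)&=0\ \text{ for }|\zeta|\leq R+2h, & \Theta_2(\zeta)&=1\ \text{ for }|\zeta|\geq R+3h .
\end{align*}
The function $H=\Theta_1(x)\Theta_2(y)$ is non-negative and vanishes at $0$. Its Laplacian is $\Lambda$-integrable, since $x',y'\in\cA$. By \eqref{eq:green}, $\int\nabla^2H\,d\Lambda\geq0$. Now
$$\nabla^2H=\Theta_2(y)\,(\nabla^2\Theta_1)(x)\,|x'|^2+\Theta_1(x)\,(\nabla^2\Theta_2)(y)\,|y'|^2+2\nabla(\Theta_1\circ x)\cdot\nabla(\Theta_2\circ y).$$
All three terms vanish unless $|x|\leq R+h$ and $|y|\geq R+2h$, and in that case $\varrho\geq h$.

On $\{|x|\leq R\}$ the first term equals $-4\Theta_2(y)|x'|^2$. If $|x|<r$ and $\varrho\geq\eta$, then $|y|\geq9r$ and $\Theta_2(y)=1$. So this part of the first term has integral at most $-c\eta^3d$. The rest of the first term and the second term contribute $O(h^{-2}M)$. The third term vanishes unless $\psi\in\Gamma$, so it contributes $O(h^{-2}\sqrt{dM})$ by the Cauchy--Schwarz inequality. As $M\lesssim\sqrt{dM}$, we obtain $\eta^3d\lesssim h^{-2}\sqrt{dM}$, which is the assertion.
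\end{proof}

\begin{prop}\label{prop:multiply}
Let $s\geq3$ and $\eta=e^{-s}$. If $E_\eta$ contains an $s$-separated set of $n\geq4$ points, then
$$a_{\lceil\lambda n/64\rceil}(C_\varphi-C_\psi)\geq e^{-C\lambda s}\qquad\text{for every integer }\lambda\geq1,$$
where $C$ depends only on $\varphi$ and $\psi$.
\end{prop}

\begin{proof}
Denote the points by $w_j$. The discs $\Delta(w_j,2r)$ are disjoint. After discarding at most two points, we may assume that none of these discs contains $\varphi(0)$ or $\psi(0)$. Put $h=r/(6\lambda)$. For $0\leq i<\lambda$, let $\Gamma_{j,i}$ be the annulus of Lemma \ref{lem:spread} with centre $w_j$ and $R=r+6ih$.

We first check that any choice of points $w_{j,i}\in\Gamma_{j,i}$ is $C\lambda s$-separated. Within one cluster we have $\rho(w_{j,i},w_{j,i'})\geq r|i-i'|/(2\lambda)$, so
$$\prod_{i'\neq i}\rho(w_{j,i},w_{j,i'})\geq\Big(\frac r{2\lambda}\Big)^{\lambda-1}i!\,(\lambda-1-i)!\geq\Big(\frac r{4e}\Big)^{\lambda-1}.$$
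For $j'\neq j$, put $\rho_0=\rho(w_j,w_{j'})\geq10r$ and $\rho_1=\rho(w_{j,i},w_{j',i'})$. Then $\rho_1\geq\rho_0-4r\geq\frac35\rho_0$ and $1-\rho_1^2\asymp1-\rho_0^2$. Considering separately $\rho_0\leq1/2$ and $\rho_0>1/2$, we get $\rho_1\geq\rho_0^C$. The other clusters therefore contribute a factor at least $e^{-C\lambda s}$.

Thus there is $s'=C\lambda s$ such that every choice is $s'$-separated and $h\geq e^{-s'}$. Let $r'=e^{-K_2s'}$. Each $\Gamma_{j,i}$ is covered by $O(r'^{-2})$ pseudohyperbolic discs of radius $r'$ centred in it. By Lemma \ref{lem:spread}, we can choose $w_{j,i}$ so that
$$\nu^h(\Delta(w_{j,i},r'))\gtrsim r'^2h^4\eta^6d(w_{j,i})^3 .$$
There are at least $\lambda(n-2)\geq\lambda n/2$ points $w_{j,i}$, and Proposition \ref{prop:lower} applies to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
We may suppose that $\varphi$ is not constant. The operator
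\begin{equation}\label{eq:weight}
TM_z-M_\psi T=M_{\varphi-\psi}C_\varphi
\end{equation}
is injective, so $T$ has infinite rank. Hence $\omega_n=\log(1/a_n(T))$ is finite and tends to infinity. Define
\begin{equation}\label{eq:sn}
s_n=\inf\{s\geq3:\ E_{e^{-s}}\text{ contains an $s$-separated set of $n$ points}\}.
\end{equation}
Let $n$ be large, $s=4\omega_{2n}$ and $\eta=e^{-s}$. If $E_\eta$ contained no $s$-separated set of $n$ points, Lemma \ref{lem:fekete} and Proposition \ref{prop:upper} would give $\eta^{1/4}=a_{2n}(T)\lesssim\eta^{1/2}$. This is false for large $n$, so $s_n\leq4\omega_{2n}$.

On the other hand, Proposition \ref{prop:multiply} with $\lambda=\lceil64m/n\rceil$ gives $\omega_m\lesssim(m/n)s_n$ for $m\geq n\geq4$. Combining the two estimates, for large $n$ and $m\geq n$,
\[\omega_m\lesssim\frac mn\,s_{\lfloor n/2\rfloor}\lesssim\frac mn\,\omega_n .\qedhere\]
\end{proof}

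The proof has also given $\omega_n\lesssim s_n\lesssim\omega_{2n}\lesssim\omega_n$, which we record.

\begin{cor}
Under the assumptions of Theorem \ref{thm:regular}, $\log(1/a_n(C_\varphi-C_\psi))\asymp s_n$ for large $n$, where $s_n$ is defined by \eqref{eq:sn}.
\end{cor}

\section{Differences with Prescribed Approximation Numbers}

This section contains the proof of Theorem \ref{thm:main}.

Assume first that (i) holds. Then $T$ is compact, and by Theorem \ref{thm:regular} a bounded dilation of $n$ changes $\log(1/a_n(T))$ by a bounded factor. Hence $\log(1/\veps_n)\asymp\log(1/a_n(T))$ for large $n$. Conditions \eqref{eq:R} and \eqref{eq:S} now follow from Theorems \ref{thm:regular} and \ref{thm:threshold}.

From now on we assume (ii).

\subsection{Regularising the sequence}\label{sec:reg}
Let $\omega_n=\log(1/\veps_n)$ and $\delta_n=\sup_{m\geq n}\omega_m/m$. The sequence $(\delta_n)$ is non-increasing. The sequence $(n\delta_n)$ is non-decreasing, because either $\delta_n=\delta_{n+1}$ or $n\delta_n=\omega_n\leq\omega_{n+1}$. If the integer $K$ exceeds the constant in \eqref{eq:R}, then
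$$\omega_n\leq n\delta_n\leq\omega_{Kn},$$
as one sees by treating $m\leq Kn$ and $m>Kn$ separately. Replacing $(\veps_n)$ by the equivalent sequence $(e^{-n\delta_n})$, we may therefore assume that $\omega_n=n\delta_n$. By \eqref{eq:R} and \eqref{eq:S},
\begin{equation}\label{eq:deltasum}
\sum_n\delta_n\frac{\log n}n<\infty .
\end{equation}
In particular, $\delta_n\to0$.

Let $n_k$ be the least $n$ with $\delta_n\leq2^{-k}$, and put $t_k=\omega_{n_k}$. Fix $k_0$ so large that $n_{k_0}\geq2$ and $e^{-t_{k_0}/2}\leq1/100$. Since $\delta_{n+1}\geq\delta_n/2$, the sequence $(n_k)_{k\geq k_0}$ is strictly increasing, and
\begin{equation}\label{eq:blocks}
2^{-k-1}<\delta_n\leq2^{-k},\qquad t_k\leq\omega_n\leq t_{k+1}\qquad\text{for }n_k\leq n<n_{k+1}.
\end{equation}

\subsection{The first symbol}
Let $m_l=\lceil\exp(2^{l-3})\rceil$. By \eqref{eq:deltasum} and the monotonicity of $(\delta_n)$, the series $\sum4^l\delta_{m_l}$ converges. Let $c_l=c\,4^l\delta_{m_l}$, where $c>0$ is chosen so that $\sum_{l\geq1}c_l=1/2$. On the closed right half-plane we define
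$$\Phi(w)=w+\sum_{l\geq1}c_l(1+w)^{1-2^{-l}} .$$
There $\re\Phi>0$, $|\Phi'-1|\leq1/2$ and $|1+\Phi(w)|\asymp|1+w|$. Let $\varphi$ be the self-map of $\DD$ conjugate to $\Phi$ through $w=(1+z)/(1-z)$. Since $\Phi(x)/x\to1$ as $x\to+\infty$, we have $(1-\varphi(z))/(1-z)\to1$ as $z\to1$ radially. So $\varphi$ has a finite angular derivative at $1$, and $C_\varphi$ is not compact \cite{Sha}.

We parametrise $\TT\setminus\{1\}$ by $w=iy$, $y\in\mathbb R$, so that $d\sigma=dy/(\pi(1+y^2))$. For every $l$,
\begin{equation}\label{eq:rePhi}
\re\Phi(iy)\geq c_l|1+iy|^{1-2^{-l}}\sin(2^{-l}\pi/2)\geq c_l2^{-l}|1+iy|^{1-2^{-l}} .
\end{equation}
As $1-|\varphi|^2=4\re\Phi/|1+\Phi|^2$, the image of $\TT\setminus\{1\}$ is a curve in $\DD$ which tends to $1$ at both ends, and $\log(1-|\varphi|)\in L^1(\sigma)$. The hyperbolic length element of this curve satisfies
\begin{equation}\label{eq:length}
\frac{|d\varphi|}{1-|\varphi|^2}\asymp\frac{dy}{\re\Phi(iy)}\asymp\frac{d\sigma}{1-|\varphi|}.
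\end{equation}
Suppose that $m_l\leq n<m_{l+1}$ and $|y|\leq n^2$. Then $|1+iy|\leq\exp(2^l)$, so \eqref{eq:rePhi} gives $\re\Phi(iy)\gtrsim c_l2^{-l}|1+iy|$. Consequently, the image of $\{|y|\leq n^2\}$ has hyperbolic length
\begin{equation}\label{eq:Ln}
L_n\lesssim\frac{4^l}{c_l}\lesssim\frac1{\delta_{m_l}}\leq\frac1{\delta_n}.
\end{equation}

\subsection{The second symbol}
Choose points $\zeta_i\in\TT\setminus\{1\}$ such that $w_i=\varphi(\zeta_i)$ satisfies $d(w_{i+1})\leq d(w_i)/100$. Then $(w_i)$ is an interpolating sequence. Split the indices into consecutive blocks $\mathcal I_k$, $k\geq k_0$, where $\mathcal I_k$ has $n_k$ elements. For $i\in\mathcal I_k$, put $b_i=e^{-t_k/2}$ and let $I_i\ni\zeta_i$ be an arc whose image under $\varphi$ has hyperbolic length $b_i^2$. These arcs are disjoint, and by \eqref{eq:length},
\begin{equation}\label{eq:arcs}
\sigma(I_i)\asymp b_i^2\,d(w_i).
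\end{equation}
Let $\chi$ be the outer function with boundary modulus
$$|\chi|=b_i(1-|\varphi|)\ \text{ on }I_i,\qquad|\chi|=\tfrac1{100}e^{-\sqrt{|y|}}\,(1-|\varphi|)\ \text{ outside }\textstyle\bigcup_iI_i .$$
The logarithm of this modulus is integrable, since $\sqrt{|y|}\in L^1(\sigma)$ and $\sum\sigma(I_i)\log(1/b_i)<\infty$. Set $\psi=\varphi+\chi$. Then $|\psi|<1$ almost everywhere on $\TT$, so $\psi$ is a self-map of $\DD$, different from $\varphi$. Almost everywhere on $\TT$,
$$\varrho\leq\frac{|\chi|}{1-|\varphi|}\leq\frac1{100}.$$

For $f\in H^2$, let $P_f$ be the Poisson integral of $|f|$. Harnack's inequality gives $f^\#\lesssim P_f$. Also, $P_f$ is the real part of a function of norm at most $2\|f\|$ in $H^2$. The boundedness of $C_\varphi$ and Carleson's embedding theorem therefore yield
\begin{equation}\label{eq:Pf}
\int_\TT f^\#(\varphi)^2\,d\sigma\lesssim\|f\|^2,\qquad\sum_id(w_i)P_f(w_i)^2\lesssim\|f\|^2 .
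\end{equation}

\subsection{The upper estimate}
Let $n$ be large, with $n_k\leq n<n_{k+1}$, and let $t=\omega_n\leq n$. We define two Blaschke products.

The image of $\{|y|\leq n^2\}$ has a $\frac1{100}$-net, for the metric $\rho$, with $O(1+L_n)$ points. Let $B_1$ have a zero of order $\lceil t\rceil$ at each of them. By \eqref{eq:Ln}, $\deg B_1\lesssim t+t/\delta_n\leq2n$. On $\{|y|\leq n^2\}$, both $|B_1\circ\varphi|$ and $|B_1\circ\psi|$ are at most $50^{-t}\leq e^{-t}$.

Let $B_2$ have a zero of order $\lceil4t/t_j\rceil$ at each $w_i$ with $i\in\mathcal I_j$ and $j\leq k$. By \eqref{eq:blocks},
$$\deg B_2\leq5t\sum_{j\leq k}\frac{n_j}{t_j}\leq5t\sum_{j\leq k}2^{j+1}\leq20n .$$
On such an arc $I_i$, the values of $\varphi$ and $\psi$ are within distance $2b_i\leq e^{-t_j/4}$ of $w_i$. So $|B_2\circ\varphi|$ and $|B_2\circ\psi|$ are at most $e^{-t}$ there.

Let $f=B_1B_2F$ be a unit vector of $H^2$. On the two sets just considered,
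$$|Tf|\leq e^{-t}(|F\circ\varphi|+|F\circ\psi|).$$
At the points outside the arcs with $|y|>n^2$, we have $\varrho\leq e^{-n}\leq e^{-t}$, so $|Tf|\lesssim e^{-t}f^\#(\varphi)$ by \eqref{eq:schwarz}. Finally, if $i\in\mathcal I_j$ with $j>k$, then \eqref{eq:schwarz}, \eqref{eq:arcs} and Harnack's inequality give
$$\int_{I_i}|Tf|^2d\sigma\lesssim b_i^4\,d(w_i)P_f(w_i)^2\leq e^{-2t}d(w_i)P_f(w_i)^2 .$$
By \eqref{eq:Pf}, $\|Tf\|\lesssim e^{-t}$. Hence there is an integer $K$ such that
$$a_{Kn}(T)\leq K\veps_n\qquad\text{for all }n .$$
In particular, $T$ is compact, and so $C_\psi$ is not.

\subsection{The lower estimate}
Fix a large $k$ and write $b=e^{-t_k/2}$. The sets $\{w_i:i\in\mathcal I_k\}$ are $s$-separated with $s$ independent of $k$. By Lemma \ref{lem:interp}(iii), to each $c=(c_i)_{i\in\mathcal I_k}$ we can associate linearly a function $f\in zH^2$ with
$$d(w_i)^{3/2}f'(w_i)=c_i,\qquad\|f\|\lesssim\|c\|_2 .$$
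On $I_i$ we have $\rho(\varphi,w_i)\leq b^2$ and $|\chi|\asymp b\,d(w_i)$. Taylor's formula and Cauchy's estimates give
$$Tf=-\chi\,f'(w_i)+O\big(b^2P_f(w_i)\big)\qquad\text{on }I_i .$$
Using \eqref{eq:arcs} and \eqref{eq:Pf}, we obtain constants $c',C'>0$, independent of $k$, with
$$\|Tf\|^2\geq c'b^4\|c\|_2^2-C'b^6\|f\|^2 .$$
For large $k$ the right-hand side is $\gtrsim b^4\|f\|^2$. Hence
\begin{equation}\label{eq:ank}
a_{n_k}(T)\gtrsim e^{-t_k}.
\end{equation}

The remaining indices are handled by Theorem \ref{thm:regular}. Together with \eqref{eq:ank} and \eqref{eq:blocks}, it provides $C_2$ such that
$$\log(1/a_n(T))\leq C_2\,n2^{-k}\qquad\text{for all large $k$ and all }n\geq n_k .$$
Fix an integer $K\geq2C_2$. Given a large $n$, choose $k$ with $n_k\leq Kn<n_{k+1}$. If $n\leq n_k$, then $a_n(T)\gtrsim e^{-t_k}\geq\veps_{Kn}$. If $n>n_k$, then
$$\log(1/a_n(T))\leq2C_2\,n\,\delta_{Kn}\leq\omega_{Kn}.$$
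In both cases $\veps_{Kn}\lesssim a_n(T)$. Thus $(a_n(T))$ is equivalent to $(\veps_n)$, and the proof of Theorem \ref{thm:main} is complete. \hfill$\square$

\section{Applications to the Fastest Decay and to Weighted Composition Operators}

If we ask only for an upper bound, the regularity condition and the dilation of the index both disappear. The answer is then the same for differences and for weights.

\begin{cor}\label{cor:fast}
Let $(\veps_n)$ be a non-increasing sequence in $(0,1)$ which tends to $0$. The following assertions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are distinct non-compact operators $C_\varphi$ and $C_\psi$ with $a_n(C_\varphi-C_\psi)\lesssim\veps_n$.
\item There are a non-compact $C_\varphi$ and a non-zero $u\in H^\infty$ with $a_n(M_uC_\varphi)\lesssim\veps_n$.
\item $\displaystyle\sum_{n\geq1}\frac{\log n}n\,\sup_{m\geq n}\frac{\log(1/\veps_m)}m<\infty$.
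\end{enumerate}
\end{cor}

\begin{proof}
Each of (i) and (ii) implies (iii), by Theorem \ref{thm:threshold}.

Assume (iii) and let $\delta_n$ be the supremum appearing in it. As in Section \ref{sec:reg}, $(\delta_n)$ is non-increasing and $(n\delta_n)$ is non-decreasing. By dominated convergence, we can choose $0<\gamma_j\leq2^{-j}$ such that $\sum_n\min(\delta_n,\gamma_j)(\log n)/n\leq2^{-j}$. The sequence
$$\delta_n'=\sum_{j\geq1}\min(\delta_n,\gamma_j)$$
has the same two monotonicity properties and satisfies \eqref{eq:deltasum}. Moreover, $\delta_n'/\delta_n\to\infty$.

Theorem \ref{thm:main}, applied to $(e^{-n\delta_n'})$, gives a non-compact pair and an integer $K$ with $a_{Kn}(T)\leq Ke^{-n\delta'_n}$. By \eqref{eq:weight}, we also have $a_{2Kn}(M_{\varphi-\psi}C_\varphi)\leq2Ke^{-n\delta_n'}$. For large $m$ and $n=\lfloor m/(2K)\rfloor$,
$$n\delta_n'\geq\frac m{4K}\,\delta_m'\geq m\delta_m\geq\log(1/\veps_m).$$
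This proves both (i) and (ii).
\end{proof}

We end with three illustrations.

\begin{example}
The rate $\exp(-n/\log^\gamma n)$ satisfies (iii) if and only if $\gamma>2$. At the next scale,
$$\exp\Big(-\frac n{(\log n)^2(\log\log n)^\gamma}\Big)$$
satisfies (iii) if and only if $\gamma>1$. In particular, the rate $\exp(-cn/\log n)$, found in \cite{BGS} for a difference of two compact operators, is impossible as soon as one of the operators is not compact.
\end{example}

\begin{example}
Suppose that $\veps_{2n}\asymp\veps_n$. Then $\log(1/\veps_m)\leq\log(1/\veps_n)+C\log(2m/n)$ for $m\geq n$, so \eqref{eq:R} and \eqref{eq:S} hold. Theorem \ref{thm:main} gives two non-compact composition operators with
$$a_n(C_\varphi-C_\psi)\asymp\veps_n .$$
This covers all the rates $n^{-\alpha}(\log n)^\beta$ with $\alpha>0$ and $\beta\in\mathbb R$.
\end{example}

\begin{example}
Let $N_k=2^{2^k}$ and $\veps_n=\exp(-\sqrt{N_k})$ for $N_k\leq n<N_{k+1}$. Since $\veps_n\geq e^{-\sqrt n}$, condition \eqref{eq:S} holds, but \eqref{eq:R} fails at each $N_k$. The ideal of operators associated with $(\veps_n)$ therefore contains a non-zero difference of non-compact composition operators, by Corollary \ref{cor:fast}. By Theorem \ref{thm:regular}, it is not generated by any difference of two composition operators.
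\end{example}

\end{document}
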